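\documentclass[12pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of two spectral bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Y.-J. Cheng and C.-w. Weng bounded the spectral radius of a nonnegative matrix by the largest real eigenvalue of a rooted matrix, and used this bound to find the maximum spectral radius of a $(0,1)$-matrix with a given number of ones. We derive each of the two results directly from the Perron--Frobenius Theorem, with all cases of equality. The second proof needs no rearrangement theorem and covers matrices with zero trace at the same time. It also corrects the list of extremal matrices in one family of cases.
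\end{abstract}

{\bf keywords}: nonnegative matrices, $(0,1)$-matrices, spectral radius

\section{Introduction}\label{s1}

\subsection{Spectral bounds from rooted matrices}

Our matrices are real, and inequalities between matrices are read entrywise. For a square matrix $C$, we write $\rho(C)$ for the {\it spectral radius}, the largest modulus of an eigenvalue, and $\rho_r(C)$ for the largest real eigenvalue when there is one. Put $[n]:=\{1,\ldots,n\}$. Following Y.-J. Cheng and C.-w. Weng \cite{cw}, call a vector {\it rooted} if its last entry is nonnegative and no other entry is smaller. An $\ell\times\ell$ matrix $M$ is {\it rooted} if, for some real $d$, the first $\ell-1$ columns of $M+dI$ and the vector of its row-sums are rooted. The first main theorem of \cite{cw} is the case $d=0$ of the following statement. (All numbered references to \cite{cw}, and our comments on it, concern the arXiv version.)
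\bigskip

\noindent{\bf Theorem A} (\cite[Theorems A and 5.1]{cw}){\bf .}
Let $C=(c_{ij})$ be a nonnegative matrix of order $n$, let $M=(m_{ab})$ be a rooted matrix of order $\ell$, and let $\Pi=(\pi_1,\ldots,\pi_\ell)$ be a partition of $[n]$. Suppose that for all $a\in[\ell]$ and $i\in\pi_a$,
\begin{equation}\label{hyp}
\sum_{j\in\pi_b}c_{ij}\leq m_{ab}\quad(1\leq b<\ell),
\qquad
\sum_{j=1}^n c_{ij}\leq\sum_{b=1}^{\ell}m_{ab}.
\end{equation}
Then $\rho(C)\leq\rho_r(M)$.
\bigskip

The proof in \cite{cw} develops a comparison theorem for matrices of the same size, constructs an $n\times n$ matrix with quotient $M$, shows that it has a positive eigenvector under an extra hypothesis, and removes that hypothesis by a limit. We keep the change of basis in \cite[(4.1)]{cw} and omit these four steps: in the new basis, (\ref{hyp}) is one inequality between $n\times\ell$ matrices, and it suffices to multiply it by a left eigenvector of $C$.

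\subsection{$(0,1)$-matrices with a prescribed number of ones}

How large can the spectral radius of a $(0,1)$-matrix with $e$ ones be? By a 1964 theorem of B. Schwarz \cite{sch}, some maximizer has the shape of a staircase. In 1985, R. Brualdi and A. Hoffman \cite{bh} settled $e=c^2$ and $e=c^2+1$, and S. Friedland \cite{fr} settled $e=c^2+t$ for $t=2c$, for $t=2c-3$, and for fixed $t$ and large $c$. In 2003, J. Snellman \cite{sn} treated matrices of order $c+1$ with $2c-t$ fixed and $c$ large. For matrices with zero trace, P. Rowlinson \cite{ro} solved the symmetric problem in 1988, and Y. Jin and X. Zhang \cite{jz} solved several cases of the nonsymmetric one in 2015. Cheng and Weng found the maximum in all remaining cases, with and without the condition on the trace.

To state both results at once, fix $\delta\in\{0,1\}$. A position $(i,j)$ is {\it admissible} if $\delta=0$ or $i\neq j$, and a square $(0,1)$-matrix is {\it admissible} if all its ones are in admissible positions. Let $\mathscr{S}_\delta(n,e)$ be the set of admissible matrices of order $n$ with exactly $e$ ones. We assume that
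\begin{equation}\label{par}
e=c(c-\delta)+t,\qquad 2\leq t\leq 2c-\delta,\qquad n\geq c+1,
\end{equation}
where $c,t$ are integers, and put $p:=\lfloor t/2\rfloor$ and $q:=\lceil t/2\rceil$. Write $I$, $J$, $O$ for the identity, all-one and zero matrices, and $\mathbf{1}_k$ for the column of length $c$ consisting of $k$ ones followed by zeros. Define the matrices of order $c+1$
$$
A_0:=\begin{pmatrix}J_c-\delta I_c&\mathbf{1}_p\\ \mathbf{1}_q^T&0\end{pmatrix},
\qquad
A_R:=J_{c+1}-\delta I_{c+1}-(O\oplus R),
$$
where $R$ is an admissible matrix of smaller order. A matrix is {\it equivalent} to $A$ if it equals $PAP^T$ or $PA^TP^T$ for a permutation matrix $P$.
\bigskip

\noindent{\bf Theorem B.}
Assume (\ref{par}). The matrices of maximum spectral radius in $\mathscr{S}_\delta(n,e)$ are exactly those equivalent to $B\oplus O_{n-c-1}$, where $B$ is as follows.
\begin{enumerate}
\item[(i)] If $\delta=0$ and $t=2c-3$, then $B=A_{J_2}$.
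\item[(ii)] If $t=2c-1-2\delta$, then $B=A_0$, or $B=A_R$ for an admissible permutation matrix $R$ of order $2+\delta$.
\item[(iii)] In all other cases, $B=A_0$.
\end{enumerate}
\medskip

Apart from case (ii), this is the statement called Conjecture C in \cite{cw} when $\delta=0$, and is \cite[Theorem 6.3]{cw} when $\delta=1$. In case (ii) those statements list only $A_0$ and have to be amended. For example, when $\delta=0$ and $e=7$, the matrices
$$
A_0=\begin{pmatrix}1&1&1\\1&1&0\\1&1&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&1\\1&0&1\\1&1&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix}
$$
have different traces, but share the eigenvector $(\sqrt2,1,1)^T$ for $1+\sqrt2$. The tie between the first and third types was already computed by Snellman \cite{sn}. The additional matrices are lost in \cite[Lemmas 6.1 and 6.4]{cw}, where the staircase shape is asserted for every maximizer. The value of the maximum is not affected.

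The argument in \cite{cw} quotes the reduction to staircases, applies Theorem~A, passes to a quotient of a transpose, and compares cubic and quartic characteristic polynomials; it is then repeated for $\delta=1$. Ours uses neither staircases nor Theorem A. We sort the entries of an eigenvector and add up eigenvalue equations, which leads to the single chain of inequalities (\ref{chain}).

Two earlier sources are close to this chain. Our parameters $s$ and $m$ correspond to $s$ and $a+b$ in \cite[Section 6]{cw}, where their product is also compared with $pq$. Moreover, in work on signed graphs, C. Zhang and X. Yuan \cite[(2.1)]{zy} obtain an inequality of the same form by summing eigenvalue equations over a clique of a graph. Here the $c$ largest entries of the eigenvector take the place of the clique, so nothing need be known about the shape of the matrix.

\subsection{Organization of the paper}

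Section~\ref{s2} states the only theorem that we quote. Theorem A and its cases of equality are proved in Section~\ref{s3}, and Theorem B in Section~\ref{s4}. These two sections are independent of each other.

\section{Preliminaries}\label{s2}

We need the following parts of the Perron--Frobenius Theorem. By transposition they hold for row vectors as well.

\begin{thm}[{\cite[Chapter 8]{hj}}]\label{pf}
Let $C$ be a nonnegative square matrix.
\begin{enumerate}
\item[(i)] There is a nonzero $v\geq0$ with $Cv=\rho(C)v$. If $C$ is irreducible, $v$ can be taken positive.
\item[(ii)] If $Cv\geq\lambda v$ for a real $\lambda$ and a nonzero $v\geq0$, then $\rho(C)\geq\lambda$.
\item[(iii)] If $Cv=\lambda v$ for a positive $v$, then $\rho(C)=\lambda$. \qed
\end{enumerate}
\end{thm}

The {\it characteristic matrix} of a partition $\Pi=(\pi_1,\ldots,\pi_\ell)$ of $[n]$ is the $n\times\ell$ matrix $S$ whose $b$-th column is the indicator vector of $\pi_b$. The partition is {\it equitable} for $C$, with {\it quotient} $M$, if $CS=SM$. In that case, if $C$ is nonnegative and $M$ is irreducible, then $\rho(C)=\rho(M)$, because a positive eigenvector $u$ of $M$ gives the positive eigenvector $Su$ of $C$.

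\section{The proof of Theorem A}\label{s3}

We prove Theorem A together with the condition for equality given in \cite[Theorem 5.1]{cw}.

\begin{thm}\label{thA}
Under the assumptions of Theorem A, $\rho_r(M)$ exists, it has a rooted eigenvector, and $\rho(C)\leq\rho_r(M)$. Moreover, let $u$ be any such eigenvector and let $C$ be irreducible. Then $\rho(C)=\rho_r(M)$ if and only if, for all $a\in[\ell]$ and $i\in\pi_a$,
\begin{enumerate}
\item[(a)] the first inequality in (\ref{hyp}) is an equality for each $b$ with $u_b>u_\ell$; and
\item[(b)] the second inequality in (\ref{hyp}) is an equality if $u_\ell>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Q$ be obtained from $I_\ell$ by filling its last column with ones. Then
$$Q^{-1}v=(v_1-v_\ell,\ldots,v_{\ell-1}-v_\ell,v_\ell)^T,$$
so $v$ is rooted if and only if $Q^{-1}v\geq0$. Right multiplication by $Q$ replaces the last column of a matrix by its row-sums. Hence $N:=Q^{-1}MQ$ satisfies $N+dI\geq0$ for some $d$. By Theorem~\ref{pf}(i), $\rho_r(M)$ exists, equals $\rho(N+dI)-d$, and has a rooted eigenvector.

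Let $S$ be the characteristic matrix of $\Pi$ and put $T:=SQ$. The assumption (\ref{hyp}) says that $CSQ\leq SMQ$, that is,
\begin{equation}\label{inter}
CT\leq TN.
\end{equation}
Choose a nonzero $y\geq0$ with $y^TC=\rho(C)y^T$. The row vector $y^TT$ is nonnegative, its last entry $\sum_i y_i$ is positive, and (\ref{inter}) gives
$$(y^TT)(N+dI)\geq(\rho(C)+d)\,y^TT.$$
By Theorem~\ref{pf}(ii), $\rho(C)\leq\rho(N+dI)-d=\rho_r(M)$.

If $C$ is irreducible, take $y$ positive. The vector $f:=Q^{-1}u\geq0$ satisfies $Nf=\rho_r(M)f$ and $Tf=Su$, so
$$y^T(TN-CT)f=(\rho_r(M)-\rho(C))\,y^TSu,\qquad y^TSu>0.$$
Thus equality holds exactly when the $b$-th column of the nonnegative matrix $TN-CT$ vanishes for every $b$ with $f_b>0$. These are conditions (a) and (b).
\end{proof}

The next corollary contains the equality case of \cite[Corollary 5.2]{cw}.

\begin{cor}
In Theorem A, suppose that $C$ is irreducible, that $m_{\ell b}>0$ for all $b<\ell$, and that the last row-sum of $M$ is smaller than all the others. Then $\rho(C)=\rho_r(M)$ if and only if $\Pi$ is equitable for $C$ with quotient $M$.
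\end{cor}

\begin{proof}
The off-diagonal entries in the last row and the last column of $N$ are positive. So $N+dI$ is irreducible, and $u$ can be chosen with $f$ positive. Equality then means $CT=TN$, that is, $CS=SM$.
\end{proof}

\section{The proof of Theorem B}\label{s4}

We assume (\ref{par}) from now on. Note that $1\leq p\leq c-\delta$ and $e<(c+1)(c+1-\delta)$. We first evaluate the matrices in Theorem B, and then find every matrix that does at least as well as $A_0$.

\subsection{The spectral radii of $A_0$ and $A_R$}

Both factors of
$$\varphi(\lambda):=(\lambda+\delta-c)\bigl(\lambda(\lambda+\delta)-p\bigr)$$
are nonnegative and strictly increasing for $\lambda\geq c-\delta$, and $\varphi(c-\delta)=0$. Let $\rho_0$ be the unique number greater than $c-\delta$ with $\varphi(\rho_0)=pq$.

\begin{lem}\label{cand}
The following (i)--(iii) hold.
\begin{enumerate}
\item[(i)] $\rho(A_0)=\rho_0$.
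\item[(ii)] Let $t=2c-1-2\delta$, and let $R$ be admissible of order $2+\delta$ with a single one in each row. Then $\rho(A_R)=\rho_0$. If $R$ is not a permutation matrix, then $A_R$ is equivalent to $A_0$.
\item[(iii)] If $\delta=0$ and $t=2c-3$, then $\rho(A_{J_2})>\rho_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\mu=\rho_0+\delta$ and $\theta=\mu-c$, so that $\theta\rho_0\mu=pq+p\theta$. Let
$$v=(\underbrace{p+\theta,\ldots,p+\theta}_{p},\underbrace{p,\ldots,p}_{c-p},\theta\mu)^T.$$
Its first $c$ entries have sum $p\mu$, and its first $q$ entries have sum $pq+p\theta$. Hence $A_0v=\rho_0v$, and Theorem~\ref{pf}(iii) applies.

(ii) Here $p=c-1-\delta$. Separating the first $p$ indices from the others gives an equitable partition of $A_R$ whose quotient
$\left(\begin{smallmatrix}p-\delta&2+\delta\\p&1\end{smallmatrix}\right)$
does not depend on $R$. We have $A_R=A_0$ when $R$ is
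$\left(\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}0&0&1\\0&0&1\\0&1&0\end{smallmatrix}\right)$,
and up to relabeling these are the only $R$ with two ones in a column.

(iii) Here $p=c-2$ and $q=c-1$, and $A_{J_2}$ has the quotient
$\left(\begin{smallmatrix}q&2\\q&0\end{smallmatrix}\right)$.
So $\lambda=\rho(A_{J_2})$ satisfies $\lambda^2-q=q(\lambda+1)$, or equivalently $(\lambda-c)(\lambda+1)=p$. Thus $\lambda>c$ and $\varphi(\lambda)>(\lambda-c)(\lambda^2-q)=pq$.
\end{proof}

\subsection{Reduction to order $c+1$}

Let $A=(a_{ij})$ be any admissible matrix of order $n\geq c+1$ with {\it at most} $e$ ones and with $\rho:=\rho(A)\geq\rho_0$. Put $\mu:=\rho+\delta$ and $\theta:=\mu-c>0$. The inequality $\varphi(\rho)\geq pq$ reads
\begin{equation}\label{low}
pq+p\theta\leq\theta\rho\mu.
\end{equation}
After relabeling, $A$ has an eigenvector $x$ for $\rho$ with $1=x_1\geq\cdots\geq x_n\geq0$. Put
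$$X:=\sum_{j\leq c}x_j,\qquad W:=\sum_{j>c}x_j,\qquad z:=x_{c+1}.$$
Let the first $c$ rows of $A$ contain $c(c-\delta)+m$ ones. Let the other rows contain $L$ ones, of which $s$ are in row $c+1$. Thus $s\leq L$ and $m\leq t-L$.

\begin{lem}\label{key}
We have $\theta<1$, $z>0$ and $\{m,s\}=\{p,q\}$. Moreover, $A$ has exactly $e$ ones, and $A=B\oplus O_{n-c-1}$ for a matrix $B$ of order $c+1$.
\end{lem}

\begin{proof}
Row $1$, row $c+1$, and the sum of the last $n-c$ rows of $\rho x=Ax$ give
\begin{equation}\label{three}
\mu\leq X+W,\qquad \rho z\leq s,\qquad \rho W\leq L.
\end{equation}
Summing all rows, we get $\rho\mu\leq\rho(X+W)\leq e<(c+1-\delta)(c+1)$, so $\theta<1$. (For graphs, $\rho\mu\leq e$ is the bound of R. Stanley \cite{st}.)

Now sum the first $c$ rows. Since $x_j-z$ is nonnegative for $j\leq c$ and nonpositive for $j>c$,
\begin{equation}\label{top}
\rho X-\bigl(c(c-\delta)+m\bigr)z=\sum_{i\leq c}\sum_{j=1}^n a_{ij}(x_j-z)\leq(c-\delta)(X-cz).
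\end{equation}
This says that $\theta X\leq mz$. In particular $m>0$ and $z>0$. Together with (\ref{low}) and (\ref{three}), it yields
\begin{equation}\label{chain}
pq+p\theta\;\leq\;\theta\rho\mu\;\leq\;\theta\rho(X+W)\;\leq\;ms+L\theta\;\leq\;(t-L)L+L\theta.
\end{equation}
As $t=p+q$, the inequality between the two ends is
$$(L-p)(L-q-\theta)\leq0.$$
Hence $L\in\{p,q\}$ and $(t-L)L=pq$. By (\ref{chain}), the integer $ms$ lies between $pq-\theta$ and $pq$, so $ms=(t-L)L$. This forces $m=t-L$ and $s=L$. Therefore $\{m,s\}=\{p,q\}$, and $A$ has exactly $e$ ones, all in its first $c+1$ rows.

The leading principal submatrix $B$ of order $c+1$ thus has spectral radius $\rho$. What we have just proved applies to $B$ in place of $A$, so $B$ contains all $e$ ones.
\end{proof}

\begin{rem}
If $t$ is even, then $L=p$ and the two ends of (\ref{chain}) coincide, so $\rho=\rho_0$. Hence the maximum is already determined for even $t$. For $\delta=1$ this includes Rowlinson's bound \cite{ro} for graphs with $\binom{c}{2}+p$ edges, because $A_0$ is then symmetric.
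\end{rem}

\subsection{Matrices of order $c+1$}

We keep the above notation and suppose that $n=c+1$. A {\it gap} is an admissible position where $A$ has a zero. Let
$$U:=\{j: a_{c+1,j}=1\},\qquad k:=c+1-\delta-s.$$
Then $|U|=s$, and the last row has $k$ gaps. Since $s\leq m+1$,
\begin{equation}\label{count}
\text{the first $c$ rows contain $c-m\leq k+\delta$ gaps in total.}
\end{equation}
We locate the gaps by keeping track of the losses in (\ref{chain}).

\begin{lem}\label{gaps}
We have $k\geq1$, and the following (i), (ii) hold.
\begin{enumerate}
\item[(i)] The rows indexed by $U$ contain at most $s-p\leq1$ gaps in total.
\item[(ii)] If $(i,j)$ is a gap and $i\leq c$, then row $j$ has at least $k$ gaps.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g_i$ be the sum of $x_j$ over the gaps $(i,j)$ in row $i$. Let $D\geq0$ be the sum of $x_j-z$ over all gaps $(i,j)$ with $i\leq c$; this is the loss in (\ref{top}). Then
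\begin{equation}\label{exact}
\mu x_i=X+z-g_i\quad(1\leq i\leq c+1),\qquad \theta X=mz-D.
\end{equation}
Multiplying $\rho z=\sum_{i\in U}x_i$ by $\theta\mu$ and substituting (\ref{exact}), we obtain
$$\theta\rho\mu z=s(mz-D+\theta z)-\theta\sum_{i\in U}g_i.$$
By (\ref{low}) and $ms=pq$, it follows that
\begin{equation}\label{slack}
sD+\theta\sum_{i\in U}g_i\leq(s-p)\theta z.
\end{equation}
Each gap in row $i$ contributes at least $z$ to $g_i$, so (i) holds.

The matrix $A$ has a gap, and $g_{c+1}$ is the largest of the $g_i$ by (\ref{exact}). Hence $k\geq1$ and $g_{c+1}\geq z$. Now (\ref{exact}) gives $\mu z\leq X$, and then $\theta\mu\leq m$. We claim that
\begin{equation}\label{small}
(\mu+1)D<z.
\end{equation}
If $s=p$, then $D=0$ by (\ref{slack}). Otherwise $s=m+1>\theta(\mu+1)$, while $sD\leq\theta z$ by (\ref{slack}). This proves the claim.

Suppose that $(i,j)$ is a gap with $i\leq c$ and that row $j$ has fewer than $k$ gaps. Then $j\leq c$, so $g_j\leq(k-1)z+D$. Since $g_{c+1}\geq kz$,
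$$\mu D\geq\mu(x_j-z)=g_{c+1}-g_j\geq z-D,$$
contrary to (\ref{small}). This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $A\in\mathscr{S}_\delta(n,e)$ satisfy $\rho(A)\geq\rho_0$, as every maximizer does by Lemma~\ref{cand}(i). By Lemma~\ref{key} we may suppose that $n=c+1$. Call a gap $(i,j)$ {\it inner} if $i,j\leq c$. Below, (i) and (ii) refer to Lemma~\ref{gaps}.

\medskip
\noindent{\it Case 1: there is no inner gap and $c+1\notin U$.}
The leading block of $A$ is $J_c-\delta I_c$, and the ones of the last column occupy a set $V\subseteq[c]$ of $m$ rows. By (i), $|U\cap V|\geq p=\min(|U|,|V|)$. So one of $U,V$ contains the other, and $A$ is equivalent to $A_0$.

\medskip
\noindent{\it Case 2: Case 1 fails and $k\geq2$.}
By (i), $c+1\notin U$, so there is an inner gap $(i,j)$, and row $j$ has at least $k$ gaps by (ii). Since $k+\delta<2k$, no other row among the first $c$ has that many, by (\ref{count}). By (ii) again, all inner gaps lie in column $j$. So the only possible gaps in row $j$ are $(j,j)$ and $(j,c+1)$. Both must occur; hence $\delta=0$, $k=2$, and the first $c$ rows have no further gap. By (i), $j\notin U$, so the two gaps of the last row are in columns $j$ and $c+1$. Thus $A$ is equivalent to $A_{J_2}$, and $t=2c-3$.

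\medskip
\noindent{\it Case 3: Case 1 fails and $k=1$.}
Let $(c+1,h)$ be the gap in the last row.

Suppose $\delta=0$. If the first $c$ rows had no gap, then $m=c=s=p$ and $c+1\notin U$ by (i), which is Case 1. So by (\ref{count}) they have exactly one gap, say in row $i$. Its column is $i$ or $c+1$ by (ii). By (i), $i$ and $c+1$ are not both in $U$, so $h\in\{i,c+1\}$.

Suppose $\delta=1$. Then $c+1\notin U$, so there is an inner gap $(i,j)$, with $i\neq j$. By (ii) and (\ref{count}), the first $c$ rows have exactly one other gap, and it is in row $j$. Its column is $i$ or $c+1$ by (ii). By (i), $i$ and $j$ are not both in $U$, so $h\in\{i,j\}$.

For either value of $\delta$, all gaps lie in a principal submatrix of order $2+\delta$, one in each of its rows. So $t=2c-1-2\delta$, and $A$ is equivalent to a matrix $A_R$ as in Lemma~\ref{cand}(ii).

\medskip
The three cases list all matrices with $\rho(A)\geq\rho_0$. Lemma~\ref{cand} compares their spectral radii, and the theorem follows.
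\end{proof}

\section{Concluding remarks}

The proof of Theorem B uses only the inequality $\rho(A)\geq\rho(A_0)$, and never the maximality of $A$. Consequently, when $\delta=0$ and $t=2c-3$, the second largest spectral radius in $\mathscr{S}_0(n,e)$ is attained exactly by the matrices equivalent to $A_0\oplus O_{n-c-1}$. Among staircase matrices this was noted in \cite[Remark 6.2]{cw}.

\end{document}
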